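\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tl}{\triangleleft}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ac}{\text{\rm !`}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\sK}{\mathsf{K}}\newcommand{\sM}{\mathsf{M}}
\newcommand{\Lie}{\mathsf{Lie}}\newcommand{\Com}{\mathsf{Com}}
\newcommand{\uCom}{\mathsf{uCom}}\newcommand{\uAss}{\mathsf{uAss}}
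\newcommand{\Ass}{\mathsf{Ass}}\newcommand{\PL}{\mathsf{PreLie}}
\newcommand{\Perm}{\mathsf{Perm}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tw}{Tw}\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Natural operations on deformation complexes]{Natural operations on deformation complexes\\ and rigidity of the pre-Lie operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the homology of Markl's operad of natural operations on deformation complexes of algebras over an arbitrary Koszul operad. We prove two of his conjectures: the homotopy type of that operad is invariant under Koszul duality, and its degree zero homology is the Lie operad. For pre-Lie algebras, the operad of natural operations has the homotopy type of the Lie operad; the arity zero part of this statement is the rigidity theorem of Dotsenko and Khoroshkin. We also compute the homology of the twisting of every enriched pre-Lie operad, which answers a question of theirs.
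\end{abstract}

\maketitle

\section*{Introduction}

Deformations of an algebra $A$ over a Koszul operad $\cP$ are governed by the complex
\[
\prod_{m\ge1}\Hom_{\bS_m}\bigl(\cP^{\ac}(m),\End_A(m)\bigr),
\]
whose best known instances are the Hochschild, Harrison and Chevalley--Eilenberg complexes. The operations on this complex given by formulas independent of $A$ form a dg operad $\cB_\cP$. It was introduced by Markl, who asked for its homotopy type and, in particular, for its homology \cite[Problem~1]{M}. To our knowledge, the answer has been available for two operads. Batanin and Markl \cite{BM} showed that $\cB_\Ass$ is a chain model of the little disks operad. Dotsenko and Khoroshkin \cite[Th.~6.3]{DK}, using a result of Willwacher \cite{W2}, showed that $\cB_\Lie\simeq\Lie$. The main theorems of \cite{DK} concern the operad $\PL$ of pre-Lie algebras: the deformation complex of its identity map, which is $\cB_{\PL}(0)$, is acyclic, and the homology of its twisting $\Tw(\PL)$ is $\Lie$.

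We extend all three results of \cite{DK}. For every Koszul operad $\cP$, we show that each natural operation on cohomology can be written using cup products of left-normed pre-Lie monomials (Theorem~\ref{th:model}). This determines the operad $H_\bullet(\cB_\cP)$, compositions included, in terms of the Hadamard product $\cP^!\otimes\cP$. Up to suspensions, the underlying right $\Lie$-module is
\[
H_\bullet(\cB_\cP)\cong H_\bullet\bigl(\Tw(\cP^!\otimes\cP)\circ^{\mathbb L}_{\Lie}I\bigr)\circ\Lie .
\]
We prove that $\cB_\cP$ and $\cB_{\cP^!}$ are quasi-isomorphic as dg operads (Theorem~\ref{th:duality}) and that $H_0(\cB_\cP)\cong\Lie$ (Theorem~\ref{th:H0}); these are Conjectures 5 and 22 of \cite{M}. For the pre-Lie operad, we extend the rigidity theorem from arity zero to all arities: the map $\Lie\to\cB_{\PL}$ is a quasi-isomorphism (Theorem~\ref{th:prelie}). Finally, we compute the homology of $\Tw(\PL_\cC)$ for the operad $\PL_\cC$ of trees enriched in any connected Hopf cooperad $\cC$ (Theorem~\ref{th:enriched}). This answers the question with which \cite{DK} ends.

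Several special cases and analogues were known. Markl \cite{M2} treated $H_0(\cB_\Lie)$. The operads $\PL_\cC$ are due to Calaque and Willwacher \cite{CaW}. Their twistings, or close variants, were studied in \cite{DW} for $\cC=\uAss^*$, in \cite{DK,La,W2} for $\cC=\uCom^*$, and in \cite{CaW,S} for Poisson cooperads. Koszul duality for the complexes $\cB_\cP(0)$ appears in \cite{M} and \cite[Th.~2.2]{DK}.

The main idea is to replace the cochains fed into a natural operation by strict derivations. These generate a universal enveloping algebra, and the Poincar\'e--Birkhoff--Witt theorem then splits off the Lie operad. We use resolutions of operads with a derivation in the spirit of Loday \cite{Lo} and Doubek--Lada \cite{DL}, a formula of Oudom and Guin \cite{OG}, the method of operadic torsors of Campos and Willwacher \cite{CW}, and the spine filtration of \cite{DK}.

We work over a field $\kk$ of characteristic zero, with homological grading and the Koszul sign rule, and follow \cite{LV} for operads; $I$ is the unit $\bS$-module. Throughout, $V$ is spanned by variables $x_1,\dots,x_n$ of degree zero. We write $U=T(V)$ for the enveloping algebra of the free Lie algebra $\Lie(V)$, $\overline U$ for its augmentation ideal, and $u_{(1)}\otimes\dots\otimes u_{(m)}$ for an iterated coproduct. Complexes depending on $V$ are graded by multidegree, completions are taken in each multidegree separately, and the multilinear parts form an $\bS$-module. All filtrations we use are finite in each degree or complete and descending, so a filtered map is a quasi-isomorphism whenever its associated graded map is.

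\section{Convolution algebras, natural operations, and twisting}

\subsection{Convolution algebras}
The product $\tl$ of a pre-Lie algebra $g$ is a right action of its commutator Lie algebra. We write $a\cdot u$ for the action of an element $u$ of the enveloping algebra $\cU(g)$. Suppose that $g$ has a differential $\partial$ and an element $\mu$ of degree $-1$ with $\partial\mu+\mu\tl\mu=0$. Put
\[
da=\partial a+[\mu,a],\qquad d'a=\partial a-(-1)^{|a|}a\tl\mu=da-\mu\tl a .
\]
The pre-Lie identity gives
\begin{equation}\label{eq:module}
d'(a\tl b)=d'a\tl b+(-1)^{|a|}a\tl(d'b+\mu\tl b).
\end{equation}
Thus $(g,d')$ is a dg right module over the dg Lie algebra $(g,d)$.

Until the end of Section~\ref{sec:duality}, we fix a dg operad $\cP$ and a dg cooperad $\cC$ with finite-dimensional components, both zero in arity zero and equal to $\kk$ in arity one. We also fix a Koszul twisting morphism $\kappa\colon\cC\to\cP$. This means that $\Omega\cC\to\cP$ is a quasi-isomorphism or, equivalently, that either twisted composite product of $\cP$ and $\cC$ is quasi-isomorphic to $I$ \cite[Sec.~6.6]{LV}. The main example is $\cC=\cP^{\ac}$ for a Koszul operad $\cP$, but one may take any $\cP$ and its bar construction.

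For a dg operad $\cQ$ with $\cQ(0)=0$ and a map $\cP\to\cQ$, the convolution algebra
\[
\Def(\cQ)=\prod_{m\ge1}\Hom_{\bS_m}(\cC(m),\cQ(m))
\]
is a dg pre-Lie algebra. We equip it with the differential $d$ defined by $\mu=\kappa$. Sending $\phi=(\phi_m)$ to $\sum_m\frac1{m!}\phi_m(\one,\dots,\one)$ identifies it with the completed free algebra on one generator $\one$ over the convolution operad $\Hom(\cC,\cQ)$. In these terms, $y\tl z$ is the sum of all ways to substitute $z$ for one occurrence of $\one$ in $y$. In particular, $\Def(\cQ)$ is an algebra over
\[
\cO=\Hom(\cC,\cP).
\]
We call these operations \emph{cup products}. The maps $(-)\tl z$ and $d'$ are derivations of all cup products, and
\begin{equation}\label{eq:kappa}
\kappa=\sum_{m\ge2}\frac{\kappa_m(\one,\dots,\one)}{m!},\qquad
\kappa\tl y=\sum_{m\ge2}\frac{\kappa_m(\one,\dots,\one,y)}{(m-1)!},\qquad d'\one=-\kappa .
\end{equation}

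\subsection{Natural operations}
Let $\cP\langle V\rangle$ be obtained from $\cP$ by freely adjoining generators $x_i(c)$, linear and equivariant in $c\in\cC$. We regard each $x_i$ as an element of $\Def(\cP\langle V\rangle)$, and define the differential of $\cP\langle V\rangle$ by requiring $dx_i=0$, that is, $\partial x_i=-[\kappa,x_i]$. Put
\[
\cB_\kappa(n)=\text{the multilinear part of }\Def(\cP\langle V\rangle).
\]
An element of $\cB_\kappa(n)$ is a possibly infinite sum of trees with inputs. Each tree has black vertices labelled by $\cP$ and $n$ numbered white vertices. If it has $m$ inputs and the white vertices have arities $m_1,\dots,m_n$, its coefficient lies in $\cC(m)^*\otimes\cC(m_1)\otimes\dots\otimes\cC(m_n)$. Substituting elements of $\Def(\cQ)$ for the $x_i$ defines chain maps $\cB_\kappa(n)\otimes\Def(\cQ)^{\otimes n}\to\Def(\cQ)$. These make $\cB_\kappa$ a dg operad acting on every $\Def(\cQ)$.

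For $\cC=\cP^{\ac}$, this is the operad $\cB_\cP$ of \cite[Sec.~7]{M}, with the signs of degrees reversed. The component $\cB_\kappa(0)=\Def(\cP)$ is the deformation complex of the identity map, and the convolution bracket defines a map of dg operads $\Lie\to\cB_\kappa$.

\subsection{Twisting}
Let $\cL=\Omega\Com^*$ be the operad of shifted $L_\infty$-algebras, with symmetric generators $\ell_m$ of degree $-1$. The elements $\kappa_m$ define a map $\cL\to\cO$. For a cocommutative coalgebra $A$ with a chosen group-like element $1$, let
\[
\sM(A)=\prod_{m\ge1}\cO(m)\otimes_{\bS_m}A^{\otimes m}
\]
be the completed free $\cO$-algebra on $A$, with the differential $\delta+\ell$. Here $\delta$ is the derivation extending the differential of $\cO$, and for $a\in A$, $y\in\sM(A)$,
\begin{equation}\label{eq:M}
\delta a=-\sum_{m\ge2}\frac{\kappa_m(a_{(1)},\dots,a_{(m)})}{m!},\qquad
\ell(y)=\sum_{m\ge2}\frac{\kappa_m(1,\dots,1,y)}{(m-1)!}.
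\end{equation}
For $A=\kk1\oplus V$ with $V$ primitive, the multilinear parts of $\sM(A)$ form Willwacher's twisted operad $\Tw(\cO)$ \cite{DW,W1}. It receives the map $\cL\to\Tw(\cO)$ sending $\ell_k$ to $\sum_{r\ge0}\frac1{r!}\kappa_{r+k}(1,\dots,1,-,\dots,-)$.

We also use the unshifted version for an operad map $\Lie\to\cA$. Then $\Tw(\cA)(n)$ is the multilinear part of the free $\cA$-algebra on $V$ and an element $\alpha$ of degree $-1$, completed with respect to $\alpha$. Its differential is $d=D+[\alpha,-]$, where $D$ is the derivation with
\[
D\alpha=-\tfrac12[\alpha,\alpha],\qquad Dx_i=-[\alpha,x_i].
\]
If $\cP$ is binary Koszul and $\cC=\cP^{\ac}$, then $\cO$ and $\Tw(\cO)$ are the operadic suspensions of $\cP^!\otimes\cP$ and $\Tw(\cP^!\otimes\cP)$.

For a dg right $\cL$-module $X$, let $\sK(X)=X\circ_\iota\Com^*$ be the twisted composite product for the universal twisting morphism $\iota\colon\Com^*\to\cL$. It is a model of $X\circ^{\mathbb L}_{\cL}I$. Similarly, $X\circ_\iota\overline U$ denotes $\bigoplus_kX(k)\otimes_{\bS_k}\overline U^{\otimes k}$, with the differential of $X$ plus the terms
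\[
u\mapsto-\sum_{k\ge2}\tfrac1{k!}\,\ell_k(u_{(1)},\dots,u_{(k)})
\]
given by the reduced coproduct.

\begin{lemma}\label{lem:K}
The multilinear parts of $X\circ_\iota\overline U$ form the dg right $\Lie$-module $\sK(X)\circ\Lie$. For a map of dg operads $\cL\to X$, the map $\Lie\to\sK(X)\circ\Lie$ given by $\Lie(V)\subset\overline U$ is a quasi-isomorphism if and only if $\cL\to X$ is.
\end{lemma}

\begin{proof}
Symmetrisation $S(\Lie(V))\to U$ is an isomorphism of coalgebras commuting with substitution of Lie elements. This proves the first claim. The map in the second claim is obtained by applying $(-)\circ\Lie$, which preserves and reflects quasi-isomorphisms, to $I\to\sK(\cL)\to\sK(X)$. The first arrow is a quasi-isomorphism.

Let $Y$ be the cone of $\cL\to X$, and filter $\sK(Y)(n)$ by the arity $k\le n$ in $Y$. The $k$-th graded piece is a sum of copies of $Y(k)$, and the $n$-th one is $Y(n)$. By induction on $n$, the module $\sK(Y)$ is acyclic if and only if $Y$ is.
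\end{proof}

\section{Homology of the operad of natural operations}

Let $\cP_U$ be the operad of $\cP$-algebras on which the $x_i$ act by derivations. Thus $\cP_U(m)=\cP(m)\otimes U^{\otimes m}$, with $u\circ a=a\circ(u_{(1)},\dots,u_{(m)})$ for $u\in U$ and $a\in\cP(m)$. Since $[\kappa,x_i]=0$ in $\Def(\cP_U)$, there is a map of dg operads
\[
\pi\colon\cP\langle V\rangle\to\cP_U,\qquad x_i(1)\mapsto x_i,\quad x_i(\overline\cC)\mapsto0 .
\]
Attaching chains of the closed unary generators $x_i(1)$ to the inputs of elements of $\cP$ gives a chain map $j\colon\cP\circ U\to\cP\langle V\rangle$ with $\pi j=\id$. The following lemma is a version of the resolutions of \cite{DL,Lo}.

\begin{lemma}\label{lem:der}
The maps $j$ and $\pi$ are quasi-isomorphisms. For $\cP=\Omega\cC$, the claim about $j$ holds for every coaugmented dg cooperad with $\cC(0)=0$, if both sides are completed with respect to the number of vertices.
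\end{lemma}

\begin{proof}
Suppose first that $\cP=\Omega\cC$. Then $\cP\langle V\rangle$ is free, with black generators $\kappa(c)$, $c\in\overline\cC$, and white generators $x_i(c)$. Call the vertices $x_i(1)$ inessential and those labelled by $\overline\cC$ essential. Filter by the number of essential vertices. Besides the differential of $\cC$, the surviving terms are
\[
x_i(c)\mapsto x_i(1)\circ\kappa(c)-\sum_r\kappa(c)\circ_rx_i(1),\qquad c\in\overline\cC .
\]
Filter again by the sum, over white vertices $v$, of the number of essential vertices strictly between $v$ and the output. Of the displayed terms, only the first survives.

The resulting complex splits according to the uncoloured tree formed by the essential vertices, and each summand is a tensor product. An input of the tree contributes the space $U$ of chains of inessential vertices. An essential vertex, together with the chain immediately below it, contributes a component of $s^{-1}\overline\cC$ tensored with the cone of the multiplication $U\otimes V\to U$. The two terms of the cone correspond to the white and the black colour. This multiplication is injective with cokernel $\kk$, so the inclusion of the image of $j$ is a quasi-isomorphism.

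In general, filter $(\Omega\cC)\langle V\rangle\to\cP\langle V\rangle$ by the sum of arities of the white vertices. The term $[\kappa,x_i]$ lowers that sum. The associated graded complexes are therefore sums over trees of tensor products of components of $\cC$ and of $\Omega\cC$, respectively $\cP$. By the K\"unneth formula, the map is a quasi-isomorphism. So is $\Omega\cC\circ U\to\cP\circ U$, and the lemma follows.
\end{proof}

The pre-Lie algebra $\Def(\cP_U)$ is the completed free $\cO$-algebra on $U$, with $\one=1$. Its product is determined by the derivation property of $(-)\tl z$ and the rule
\begin{equation}\label{eq:product}
u\tl o(v_1,\dots,v_m)=o(u_{(1)}v_1,\dots,u_{(m)}v_m),\qquad u,v_1,\dots,v_m\in U,\ o\in\cO(m).
\end{equation}
Comparing \eqref{eq:kappa} with \eqref{eq:M}, we see that $\Def(\cP_U)=\sM(U)$ as complexes. Let $\cM(n)$ be the multilinear part of $\sM(U)$. Note that in $\Def(\cP\langle V\rangle)$ we have
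\[
\one\cdot(x_{i_1}\cdots x_{i_k})=(\cdots(x_{i_1}\tl x_{i_2})\tl\cdots)\tl x_{i_k}.
\]

\begin{theorem}\label{th:model}
The formula
\[
\Theta\bigl(o(u_1,\dots,u_m)\bigr)=o(\one\cdot u_1,\dots,\one\cdot u_m)
\]
defines a quasi-isomorphism of dg right $\Lie$-modules $\Theta\colon\cM\to\cB_\kappa$. Moreover, $\cM\cong\sK(\Tw(\cO))\circ\Lie$, so that
\[
H_\bullet(\cB_\kappa)\cong H_\bullet\bigl(\sK(\Tw(\cO))\bigr)\circ\Lie .
\]
For cycles $b\in\cM(k)$ and $b_1,\dots,b_k\in\cM$, the composite of their classes in the operad $H_\bullet(\cB_\kappa)$ is represented by $\Theta(b)(b_1,\dots,b_k)$, evaluated in $\sM(U)$ using \eqref{eq:product}.
\end{theorem}

\begin{proof}
Since $dx_i=0$, formula \eqref{eq:module} shows that $d'$ commutes with the right action of $U$ on $\Def(\cP\langle V\rangle)$. The $x_i$ act by derivations of the cup products, so by \eqref{eq:kappa}
\[
d'(\one\cdot u)=-\kappa\cdot u=-\sum_{m\ge2}\tfrac1{m!}\,\kappa_m(\one\cdot u_{(1)},\dots,\one\cdot u_{(m)})=\Theta(\delta u).
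\]
Hence $d'\Theta=\Theta\delta$. We also have $\kappa\tl\Theta(y)=\Theta(\ell(y))$, so $\Theta$ is a chain map. It commutes with substitution of Lie elements, because $\one\cdot(l_1\cdots l_k)=(\cdots(l_1\tl l_2)\cdots)\tl l_k$ for $l_i\in\Lie(V)$.

The map $\Def(\cP\langle V\rangle)\to\Def(\cP_U)$ induced by $\pi$, which we also call $\pi$, is a quasi-isomorphism: filter by the arity in $\cC$ and use Lemma~\ref{lem:der}. It commutes with all natural operations and sends $\one\cdot u$ to $u$. Thus $\pi\Theta=\id$, and $\Theta$ is a quasi-isomorphism. The formula for compositions follows from
\[
\pi\bigl(\Theta(b)(\Theta b_1,\dots,\Theta b_k)\bigr)=\Theta(b)(b_1,\dots,b_k).
\]

Finally, write $U=\kk1\oplus\overline U$ and sort the terms of $\delta u$ by the number $k$ of arguments in $\overline U$. The terms with $k\le1$, together with $\ell$, give the differential of $\Tw(\cO)$. Those with $k\ge2$ give the images of $\ell_k$ in $\Tw(\cO)$. Hence $\sM(U)=\Tw(\cO)\circ_\iota\overline U$, and Lemma~\ref{lem:K} applies.
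\end{proof}

Explicitly, $\sK(\Tw(\cO))(k)$ is the multilinear part of $\sM(S(x_1,\dots,x_k))$. It is the space $\prod_m\cO(m)\otimes_{\bS_m}(\kk^m)^{\otimes k}$ with the differential \eqref{eq:M}.

\begin{corollary}\label{cor:leibniz}
Every $b\in H_\bullet(\cB_\kappa(n))$ satisfies the Leibniz rule
\[
[x_0,b(x_1,\dots,x_n)]=\sum_{i=1}^nb(x_1,\dots,[x_0,x_i],\dots,x_n).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:product}, $[x_0,o(u_1,\dots,u_m)]=\sum_r o(u_1,\dots,x_0u_r-u_rx_0,\dots,u_m)$.
\end{proof}

The restriction of $\Theta$ to $\Lie(V)\subset U$ is the canonical map $\Lie\to\cB_\kappa$. Lemma~\ref{lem:K} therefore gives the following criterion.

\begin{corollary}\label{cor:criterion}
The map $\Lie\to\cB_\kappa$ is a quasi-isomorphism if and only if $\cL\to\Tw(\cO)$ is. For a binary Koszul operad $\cP$, the map $\Lie\to\cB_\cP$ is a quasi-isomorphism if and only if $\Lie\to\Tw(\cP^!\otimes\cP)$ is.
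\end{corollary}

\section{Natural operations and Koszul duality}\label{sec:duality}

The transpose $\kappa'\colon\cP^*\to\cC^*$ of $\kappa$ is again a Koszul twisting morphism, since its twisted composite products are dual to those of $\kappa$. It has the same convolution operad $\cO=\cC^*\otimes\cP$, hence the same complex $\cM$. The operads $\cB_\kappa$ and $\cB_{\kappa'}$ thus have the same homology. We now compare them on the chain level, by building a bimodule that is a torsor in the sense of \cite{CW}.

\begin{theorem}\label{th:duality}
The dg operads $\cB_\kappa$ and $\cB_{\kappa'}$ are connected by a zigzag of quasi-isomorphisms of dg operads. In particular, $\cB_\cP\simeq\cB_{\cP^!}$ for every Koszul operad $\cP$.
\end{theorem}

\begin{proof}
For $\cC=\cP^{\ac}$, the operad $\cC^*$ is an operadic suspension of $\cP^!$. Suspending $\cC$, $\cP$ and $\cQ$ simultaneously changes neither $\Def(\cQ)$ nor $\cB_\kappa$, so the second claim follows from the first. Write $\cB=\cB_\kappa$ and $\cB'=\cB_{\kappa'}$.

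\emph{Step 1: a $\cB'$-algebra attached to $\cQ$.}
Let $N=\cC\circ_\kappa\cQ$. This is a dg $\cC$-coalgebra in the symmetric monoidal category of right $\cQ$-modules. Disregarding the differential, it is the free module on $\cC$ and the cofree coalgebra on $\cQ$; let $\pr\colon N\to\cQ$ be the projection. Each $y\in\Def(\cQ)$ determines a unique $\cQ$-linear coderivation $\hat y$ of $N$ with $\pr\hat y|_\cC=y$. The twisting term of $d_N$ is $\hat\kappa$, and $[d_N,\hat y]=\widehat{dy}$ \cite[Sec.~6.4]{LV}.

The coalgebra structure is a map of dg operads from $\cC^*$ to the coendomorphism operad $\cQ^\dagger(m)=\Hom_\cQ(N,N^{\otimes m})$. Let $F(\cQ)$ be the deformation complex of this map, formed using $\kappa'$. It is a $\cB'$-algebra, functorial in $\cQ$ by extension of scalars. Since $N(0)=0$, we have
\[
F(\cQ)=\prod_{m\ge1}\cP(m)\otimes_{\bS_m}\Hom_\cQ(N,N^{\otimes m})=\Hom_\cQ(N,\cP\circ N).
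\]
For $\phi\in F(\cQ)$, let $\tilde\phi$ be its extension to a derivation of the free $\cP$-algebra $\cP\circ N$. The convolution product is $\phi\tl\psi=(-1)^{|\phi||\psi|}\tilde\psi\phi$. So if $t\in F(\cQ)$ is the image of $\kappa'$, then $F(\cQ)$ is the complex of $\cQ$-linear derivations of the cobar construction $\Omega N=(\cP\circ N,\partial-\tilde t\,)$.

\emph{Step 2: comparison with $\Def(\cQ)$.}
Let $\epsilon\colon\Omega N\to\cQ$ be the counit, that is, the map of dg $\cP$-algebras extending $\pr$. Define
\[
e\colon\Def(\cQ)\to F(\cQ),\quad e(y)=\hat y,\qquad\quad p\colon F(\cQ)\to\Def(\cQ),\quad p(\phi)=\epsilon\phi|_\cC .
\]
Then $pe=\id$. Since $\hat y$ is a coderivation, $[t,\hat y]=0$ in $F(\cQ)$, so $e$ is a chain map. If $y=p(\phi)$, the restrictions of $\epsilon\phi\hat\kappa$ and $\epsilon\tilde\phi t$ to $\cC$ are $y\tl\kappa$ and $(-1)^{|y|}\kappa\tl y$. Hence $p$ is a chain map too.

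We claim that $\ker p$ has a contracting homotopy that is natural in $\cQ$. Let $Z$ be the part of $\cP\circ_\kappa\cC$ of arity at least two. It is acyclic, so it has an equivariant contracting homotopy $h$. As a graded module, $\Omega N=\cQ\oplus(Z\circ\cQ)$, and $\epsilon$ is the identity on the first summand. Projection to the second summand thus identifies $\ker p$ with
\[
\prod_{2\le k\le m}\Hom_{\bS_m}\bigl(\cC(m),(Z(k)\otimes_{\bS_k}\cQ^{\otimes k})(m)\bigr).
\]
The part of the differential preserving both $m$ and $k$ is induced by the differentials of $\cC$, $Z$ and $\cQ$. Every other term either raises $m$, or preserves $m$ and lowers $k$. If $h$ acts on the factor $Z(k)$, then $T=dh+hd$ is the identity plus terms of these two kinds. Hence $T$ is invertible, and $hT^{-1}$ is the required homotopy.

\emph{Step 3: the bimodule.}
Let $\cN(n)$ be the multilinear part of $F(\cP\langle V\rangle)$. The operad $\cB'$ acts on $\cN$ on the left, and $\cB$ acts on the right by substitution for the $x_i$. The actions commute because the $\cB'$-algebra $F(\cQ)$ is functorial in $\cQ$. By Step 2, we have a decomposition of dg right $\cB$-modules
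\begin{equation}\label{eq:split}
\cN=e(\cB)\oplus\ker p,
\end{equation}
in which the second summand is contractible as a right module.

We claim that the chain map $l\colon\cB'\to\cN$ given by $l(b)=b(\hat x_1,\dots,\hat x_n)$ is a quasi-isomorphism. Let $\Theta'\colon\cM\to\cB'$ be the map of Theorem~\ref{th:model}. Since $\Theta'$, $p$ and $\pi$ are quasi-isomorphisms, it suffices to show that $\pi pl\Theta'\colon\cM\to\cM$ is bijective. By naturality, we may compute this map in $F(\cQ)$ for $\cQ=\cP_U$.

The $\hat x_i$ lie in $\cQ^\dagger(1)$, where operadic composition is opposite to composition of maps. So for $u=x_{i_1}\cdots x_{i_k}$, the element $\one\cdot u$ becomes the endomorphism $\hat u=\hat x_{i_k}\cdots\hat x_{i_1}$ of $N$. As $x_i\in\Def(\cP_U)$ is supported in arity one, $\pr\hat x_i=x_i\circ\pr$. Hence $\pr\hat u=u^{\mathrm{rev}}\circ\pr$, where $u^{\mathrm{rev}}$ is the reversed word.

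Now let $o=\xi\otimes a\in\cC(m)^*\otimes\cP(m)$. The element $l\Theta'(o(u_1,\dots,u_m))$ applies the cooperation $\Delta_\xi\colon N\to N^{\otimes m}$, then $\hat u_1\otimes\dots\otimes\hat u_m$, and then the operation $a$. On $\cC\subset N$, the map $\pr^{\otimes m}\Delta_\xi$ is supported on $\cC(m)$, where it is the pairing with the $\bS_m$-translates of $\xi$. Therefore
\[
\pi pl\Theta'\bigl(o(u_1,\dots,u_m)\bigr)=o(u_1^{\mathrm{rev}},\dots,u_m^{\mathrm{rev}}),
\]
which is a bijection.

\emph{Step 4: the zigzag.}
The left action is a map of dg operads from $\cB'$ to the operad $\End_\cB(\cN)$ with components $\Hom_\cB(\cN^{\otimes k},\cN)$. By \eqref{eq:split}, restriction along $e^{\otimes k}$ is a surjective quasi-isomorphism
\[
\ev\colon\Hom_\cB(\cN^{\otimes k},\cN)\to\Hom_\cB(\cB^{\otimes k},\cN)=\cN(k).
\]
Its composite with the left action is $l$, so $\cB'\to\End_\cB(\cN)$ is a quasi-isomorphism.

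Let $\cW=\ev^{-1}(e(\cB))$. This is the suboperad of operations that preserve $e(\cB)$. Restriction is a surjective map of dg operads $\cW\to\End_\cB(\cB)=\cB$ with acyclic kernel $\ker(\ev)$. The quotient $\End_\cB(\cN)/\cW\cong\ker p$ is acyclic as well. Thus
\[
\cB'\longrightarrow\End_\cB(\cN)\longleftarrow\cW\longrightarrow\cB
\]
is a zigzag of quasi-isomorphisms.
\end{proof}

\section{Twisting of enriched pre-Lie operads}

In this section, $\cC$ is a connected Hopf cooperad in the sense of \cite{DF}: a dg cooperad in unital associative algebras with $\cC(0)=\kk$. We do not assume $\cC(1)=\kk$. Let $1_m$ be the unit of $\cC(m)$, and let $\varepsilon\colon\cC(1)\to\kk$ be the counit. The part $\cC_+$ of positive arity is a cooperad coaugmented by $1_1$. Let $\widehat\Omega\cC_+$ be its cobar construction, completed with respect to the number of vertices; the completion changes nothing if $\cC(1)=\kk$. The units define a map $\cL\to\widehat\Omega\cC_+$.

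The operad $\PL_\cC$ of \cite{CaW,DF} is spanned by rooted trees with numbered vertices, in which a vertex with $m$ children carries a label from $\cC(m)$. To insert a tree $S$ at a vertex $v$, one reattaches the children of $v$ to vertices of $S$ in all possible ways, as in \cite{CL}. The label of $v$ is decomposed along $S$ and multiplied by the labels of $S$, the latter being extended to new children by the decomposition maps $\cC(m)\to\cC(m+1)\otimes\cC(0)$. Labelling all vertices by units gives a map $\PL\to\PL_\cC$, which is an isomorphism for $\cC=\uCom^*$. We need three cases of the insertion rule, in which $z$ and $w$ are single vertices and $a$ is a tree.
\begin{enumerate}
\item[(a)] Inserting $z\tl w$ at a vertex splits it in two, and its label is split by the infinitesimal decomposition map.
\item[(b)] The product $a\tl z$ is the sum of all ways to attach $z$ as a leaf to a vertex of $a$, whose label is extended as above.
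\item[(c)] The product $z\tl a$ is the tree $a$ grafted on the new root $z$ with label $1_1$.
\end{enumerate}

\begin{theorem}\label{th:enriched}
For every connected Hopf cooperad $\cC$, there is a quasi-isomorphism of dg right $\Lie$-modules
\[
\sK(\widehat\Omega\cC_+)\circ\Lie\longrightarrow\Tw(\PL_\cC)
\]
extending the canonical map $\Lie\to\Tw(\PL_\cC)$.
\end{theorem}

\begin{proof}
We first remove the vertices $\alpha$ with labels $1_0$ and $1_1$, as is done for braces in \cite[Th.~9.3]{DW}, and then apply Lemma~\ref{lem:der}.

Let $\cF$ be the completed free operad generated by the symbols $\alpha(c)$ and $x_i(c)$ for $c\in\cC$. The completed free $\PL_\cC$-algebra on $\alpha$ and $V$ is $\cF(0)$. Regard $\alpha$ and $x_i$ as elements of the convolution algebra $\prod_{m\ge0}\Hom_{\bS_m}(\cC(m),\cF(m))$. We describe derivations of $\cF$ by their values on these elements, suppressing the internal differential of $\cC$.

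Write $\alpha=\beta+\kappa$, where $\beta$ is the sum of the arity zero component of $\alpha$ and the map $c\mapsto\varepsilon(c)\alpha(1_1)$. Thus $\kappa$ vanishes on $1_0$ and $1_1$. By (a), the operator $D$ on $\cF(0)$ comes from the derivation $\alpha\mapsto-\frac12[\alpha,\alpha]$, $x_i\mapsto-[\alpha,x_i]$ of $\cF$. By (b) and (c), the operator $[\alpha,-]$ on $\cF(0)$ comes from the derivation $z\mapsto[\beta,z]$, where $z$ is $\alpha$ or $x_i$. Indeed, the arity zero part of $\beta$ attaches leaves, and the unary part gives the inner derivation defined by $\alpha(1_1)$, which acts on $\cF(0)$ by adding a root. Adding the two derivations, we get
\[
d\alpha=\beta\tl\beta-\kappa\tl\kappa,\qquad dx_i=-[\kappa,x_i].
\]
With $a=\alpha(1_1)$ and $b=\alpha(1_0)$, the first equation reads
\[
da=a^2,\qquad db=ab,\qquad d\kappa=-\kappa\tl\kappa .
\]
So $\cF$ is the completed coproduct of two dg operads: $\cE$, generated by $a$ and $b$, and $\cR$, generated by the values of $\kappa$ and of the $x_i$.

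We have $d(a^k)=a^{k+1}$ for odd $k$ and $d(a^kb)=a^{k+1}b$ for even $k$. Hence the augmentation ideal of $\cE$ is contractible, by a homotopy that removes one vertex. The coproduct is spanned by trees labelled alternately by the two augmentation ideals, so $\cR(0)\to\cF(0)$ is a quasi-isomorphism.

The values of $\kappa$ generate $\widehat\Omega\cC_+$. The leaves of a tree in $\cR(0)$ are of the form $x_i(1_0)$, so
\[
\cR(0)=\bigoplus_k(\widehat\Omega\cC_+)\langle V\rangle(k)\otimes_{\bS_k}V^{\otimes k}.
\]
The differential is that of $(\widehat\Omega\cC_+)\langle V\rangle$ plus terms that create a new leaf.

Define $\theta\colon\overline U\to\PL(V)$ by $\theta(x_{i_1}\cdots x_{i_k})=(\cdots(x_{i_1}\tl x_{i_2})\cdots)\tl x_{i_k}$. This is the sum of all trees on these vertices in which each vertex comes after its parent in the word. Sorting such trees by their branches at the root gives the formula of Oudom and Guin \cite{OG}:
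\[
\alpha\cdot u=\sum_{k\ge1}\tfrac1{k!}\,\alpha\{\theta u_{(1)},\dots,\theta u_{(k)}\},\qquad u\in\overline U .
\]
Here the coproduct is reduced, and the braces denote the tree with root $\alpha$ and the indicated branches. We have $dx_i=0$ and $d'x_i=-\alpha\tl x_i$, so \eqref{eq:module} gives $d'\theta(u)=-\alpha\cdot u$. Adding $\alpha\tl\theta(u)$ and passing to $\PL_\cC$, we obtain
\[
d\theta(u)=-\sum_{k\ge2}\tfrac1{k!}\,\kappa(1_k)(\theta u_{(1)},\dots,\theta u_{(k)}).
\]
Therefore $\theta$ extends to a map of dg $\widehat\Omega\cC_+$-algebras
\[
\widehat\Omega\cC_+\circ_\iota\overline U\longrightarrow\cR(0).
\]
As in Theorem~\ref{th:model}, it commutes with substitution of Lie elements and is the identity on $\Lie(V)$.

Filter the source by the number of factors $\overline U$ and the target by the number of leaves. The only tree with one leaf in $\theta(x_{i_1}\cdots x_{i_k})$ is the chain $x_{i_1}(1_1)\cdots x_{i_{k-1}}(1_1)\,x_{i_k}(1_0)$. Writing $\overline U=U\otimes V$, we see that the associated graded map is $\bigoplus_k j\otimes_{\bS_k}V^{\otimes k}$. It is a quasi-isomorphism by Lemma~\ref{lem:der}, and Lemma~\ref{lem:K} identifies the source.
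\end{proof}

\begin{corollary}\label{cor:enriched}
Suppose that $\cC(1)=\kk$. The map $\Lie\to\Tw(\PL_\cC)$ is a quasi-isomorphism if and only if the unit $\uCom^*\to\cC$ is. In particular, $\Lie\to\Tw(\PL)$ is a quasi-isomorphism, which is \cite[Th.~5.1]{DK}.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:K}, the first condition says that $\Omega\Com^*\to\Omega\cC_+$ is a quasi-isomorphism. Filtering by the number of vertices and using induction on arity shows that this is equivalent to the second condition.
\end{proof}

\section{Natural operations for the pre-Lie operad}

The Koszul dual of $\PL$ is the operad $\Perm$, and $(\Perm\otimes\PL)(n)$ is spanned by labelled rooted trees with one marked vertex. In arity zero, either assertion of the next theorem is the rigidity theorem \cite[Th.~4.1]{DK}.

\begin{theorem}[Pre-Lie version of the Deligne conjecture]\label{th:prelie}
The maps $\Lie\to\Tw(\Perm\otimes\PL)$ and $\Lie\to\cB_{\PL}$ are quasi-isomorphisms of dg operads.
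\end{theorem}

\begin{proof}
By Corollary~\ref{cor:criterion}, it is enough to treat the first map. Let $g$ be the free pre-Lie algebra on $\alpha$ and $V$, and let $G$ be the free $(\Perm\otimes\PL)$-algebra on the same generators. In each degree and multidegree the number of vertices is fixed, so no completion is needed. By Corollary~\ref{cor:enriched}, $H_\bullet(g,d)=\Lie(V)$.

We view $G$ as the part of the free pre-Lie algebra on $\alpha,x_i,\underline\alpha,\underline x_i$ that is linear in the marked (underlined) generators. Let $f\colon G\to g$ forget the mark. The Lie bracket of $G$ is $a\tl f(b)-(-1)^{|a||b|}b\tl f(a)$. Hence $D$ acts on unmarked generators as in $g$, and
\[
D\underline\alpha=-\underline\alpha\tl\alpha,\qquad D\underline x_i=\underline x_i\tl\alpha-\underline\alpha\tl x_i .
\]
The differential of $G$ is
\[
a\mapsto d'a+\underline\alpha\tl f(a),\qquad\text{where}\quad d'a=Da-(-1)^{|a|}a\tl\alpha .
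\]
The trees with marked root span a subcomplex $G_0$, which $f$ maps isomorphically onto $(g,d)$. The map $f$ respects the Lie brackets, so it remains to prove that $G/G_0$ is acyclic. The differential of this quotient is $d'$.

We first compute the homology of $K=(g,d')$. The right $\cU(g)$-module $g$ is freely generated by $\alpha$ and $V$ \cite{CL}. Indeed, for a generator $z$ and trees $a_i$, the element $z\cdot(a_1\cdots a_k)$ is $z\{a_1,\dots,a_k\}$ plus trees with fewer branches at the root. We have $d'\alpha=0$ and $d'x_i=-\alpha\cdot x_i$. By \eqref{eq:module}, $K$ is, up to a shift, the cone of the multiplication
\[
V\otimes\cU(g,d)\longrightarrow\cU(g,d).
\]
Since $H_\bullet(\cU(g,d))=\cU(\Lie(V))=T(V)$, this map is injective on homology with cokernel $\kk$. Thus the inclusion $\kk\alpha\to K$ is a quasi-isomorphism.

Following \cite{DK}, filter $G/G_0$ by the length $r\ge1$ of the path from the root to the marked vertex. The differential does not shorten this path. For $a\in g$, let $\underline a$ denote $a$ with its root marked. The map
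\[
a_0\otimes\dots\otimes a_r\mapsto a_0\tl\bigl(a_1\tl(\cdots(a_{r-1}\tl\underline{a_r})\cdots)\bigr)
\]
identifies $g^{\otimes(r+1)}$ with the $r$-th graded piece. In formula \eqref{eq:module} with $a\in g$ and $b\in G$, the term $a\tl(\alpha\tl b)$ lengthens the path. So this graded piece is the complex $K^{\otimes(r+1)}$. Its homology is spanned by the chain $\lambda_r$, where $\lambda_0=\underline\alpha$ and $\lambda_{r+1}=\alpha\tl\lambda_r$.\footnote{The class $\alpha$ of $K$ is present already for $V=0$. The factors in the proof of \cite[Th.~4.1]{DK} are therefore not acyclic, and the last step below is needed there too.}

By \eqref{eq:module}, we have $d'\lambda_0=0$ and $d'\lambda_{r+1}=-\alpha\tl d'\lambda_r-\lambda_{r+2}$. By induction, $d'\lambda_r=-\lambda_{r+1}$ for odd $r$, and $d'\lambda_r=0$ for even $r$. The elements $\lambda_r$ with $r\ge1$ thus span an acyclic subcomplex of $G/G_0$. Its inclusion is a quasi-isomorphism on the associated graded complexes, so $G/G_0$ is acyclic.
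\end{proof}

\begin{corollary}
The map $\Lie\to\cB_\cP$ is also a quasi-isomorphism for $\cP=\Perm$, $\Com$ and $\Lie$.
\end{corollary}

\begin{proof}
We use Corollary~\ref{cor:criterion}. For $\Perm$, the operad $\cP^!\otimes\cP$ is the same as for $\PL$. For $\Com$ and $\Lie$, it is $\Lie$, and $\Lie\to\Tw(\Lie)$ is a quasi-isomorphism \cite{DW}. Indeed, in this case $d$ is a Lie derivation with $dx_i=0$ and $d\alpha=\frac12[\alpha,\alpha]$, so we get the coproduct of $\Lie(V)$ with the acyclic Lie algebra spanned by $\alpha$ and $[\alpha,\alpha]$.
\end{proof}

The case $\cP=\Lie$ is \cite[Th.~6.3]{DK}.

\section{Applications and further results}

\subsection{Operations of degree zero}
We can now prove \cite[Conj.~22]{M}.

\begin{theorem}\label{th:H0}
Let $\cP\ne I$ be a Koszul operad concentrated in degree zero. The convolution bracket induces an isomorphism $\Lie\cong H_0(\cB_\cP)$.
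\end{theorem}

\begin{proof}
For $m\ge2$, the space $\cP^{\ac}(m)$ lies in positive degrees, so $\cO(m)$ lies in negative degrees. Hence $H_0(\sM(U))$ is the space of cycles in $U$. By \eqref{eq:M}, the differential of $u\in U$ is
\[
-\sum_{m\ge2}\frac1{m!}\,\kappa_m\otimes\Bigl(u_{(1)}\otimes\dots\otimes u_{(m)}-\sum_{r=1}^m1^{\otimes(r-1)}\otimes u\otimes1^{\otimes(m-r)}\Bigr).
\]
Both tensor factors in each term are $\bS_m$-invariant. So $u$ is a cycle if and only if the expression in brackets vanishes whenever $\kappa_m\ne0$, and there is at least one such $m$. That expression vanishes for primitive $u$ and does not vanish for $u=1$. If it vanishes for $u\in\overline U$, applying the counit to $m-2$ factors shows that $u$ is primitive. The primitive elements of $U$ form $\Lie(V)$.
\end{proof}

\subsection{Lie elements in enriched pre-Lie algebras}
In \cite[Sec.~6.3]{DK}, it is asked which Hopf cooperads $\cC$ satisfy $H_0(\Tw(\PL_\cC))\cong\Lie$. It turns out that only degenerate ones fail.

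\begin{theorem}
Let $\cC$ be a connected Hopf cooperad concentrated in degree zero or, more generally, in non-positive degrees. Then $H_0(\Tw(\PL_\cC))\cong\Lie$ if and only if $\cC(2)\ne0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:enriched}, we need the cycles in the top degree part $\overline U$ of $\widehat\Omega\cC_+\circ_\iota\overline U$. These are the elements whose reduced $k$-fold coproduct vanishes for all $k\ge2$ with $1_k\ne0$. If $\cC(2)\ne0$, then $1_2\ne0$, and the cycles are the primitive elements. If $\cC(2)=0$, then $1_k=0$ for all $k\ge2$, since the decomposition map sends $1_k$ to $1_{k+1}\otimes1_0$. In that case every element is a cycle, and $H_0$ has dimension $n!$ in each arity $n\ge1$.
\end{proof}

\subsection{What remains open}
Theorem~\ref{th:model} shows that the operad $H_\bullet(\cB_\cP)$ depends only on the map $\cL\to\cO$. However, the composition formula given there is only shown to be associative on homology. We do not construct a strict operad model of $\cB_\cP$ from $\cL\to\cO$ alone, and we do not decide for which $\cP$ the operad $\cB_\cP$ is formal; compare \cite[Problem~2]{M}.

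\begin{thebibliography}{99}

\bibitem{BM} M.~Batanin and M.~Markl, \emph{Crossed interval groups and operations on the Hochschild cohomology}, J. Noncommut. Geom. \textbf{8} (2014), 655--693.

\bibitem{CaW} D.~Calaque and T.~Willwacher, \emph{Triviality of the higher formality theorem}, Proc. Amer. Math. Soc. \textbf{143} (2015), 5181--5193.

\bibitem{CW} R.~Campos and T.~Willwacher, \emph{Operadic torsors}, J. Algebra \textbf{458} (2016), 71--86.

\bibitem{CL} F.~Chapoton and M.~Livernet, \emph{Pre-Lie algebras and the rooted trees operad}, Int. Math. Res. Not. (2001), no.~8, 395--408.

\bibitem{DW} V.~Dolgushev and T.~Willwacher, \emph{Operadic twisting -- with an application to Deligne's conjecture}, J. Pure Appl. Algebra \textbf{219} (2015), 1349--1428.

\bibitem{DF} V.~Dotsenko and L.~Foissy, \emph{Enriched pre-Lie operads and freeness theorems}, arXiv:2002.10536.

\bibitem{DK} V.~Dotsenko and A.~Khoroshkin, \emph{Homotopical rigidity of the pre-Lie operad}, arXiv:2002.12918.

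\bibitem{DL} M.~Doubek and T.~Lada, \emph{Homotopy derivations}, arXiv:1409.1691.

\bibitem{La} P.~Laubie, \emph{Hypertrees and embedding of the $\mathrm{FMan}$ operad}, arXiv:2401.17439.

\bibitem{Lo} J.-L.~Loday, \emph{On the operad of associative algebras with derivation}, arXiv:0906.4730.

\bibitem{LV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss., vol.~346, Springer, 2012.

\bibitem{M} M.~Markl, \emph{Cohomology operations and the Deligne conjecture}, Czechoslovak Math. J. \textbf{57} (2007), 473--503.

\bibitem{M2} M.~Markl, \emph{Lie elements in pre-Lie algebras, trees and cohomology operations}, J. Lie Theory \textbf{17} (2007), 241--261.

\bibitem{OG} J.-M.~Oudom and D.~Guin, \emph{On the Lie enveloping algebra of a pre-Lie algebra}, J. K-Theory \textbf{2} (2008), 147--167.

\bibitem{S} P.~Safronov, \emph{Braces and Poisson additivity}, arXiv:1611.09668.

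\bibitem{W1} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. \textbf{200} (2015), 671--760.

\bibitem{W2} T.~Willwacher, \emph{Pre-Lie pairs and triviality of the Lie bracket on the twisted hairy graph complexes}, preprint, 2017.

\end{thebibliography}

\end{document}
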